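# First-Order Metamagnetism and Fermi Surface Jump in the Anderson Lattice Model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the $U$-infinite Anderson lattice model with nearest-neighbor hopping has a first-order metamagnetic transition between two metallic states. The proof applies in every dimension, at finite degeneracy $N$ and nonzero hopping, when the mass enhancement is large and the conduction band is narrow. No $1/N$-expansion or mean-field approximation is used. At $T=0$ and fixed chemical potential, the magnetization jumps at a field $H_{\rm M}$. Just below $H_{\rm M}$, heavy holes fill a prescribed fraction of the Brillouin zone, and the Fermi volume includes the $f$-electrons. Just above $H_{\rm M}$, the ground state is exactly a Fermi sea of bare conduction electrons with localized $f$-electrons. At finite temperature, the maximum of ${\rm d}M/{\rm d}H$ grows at least as $1/T$.

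---

Several heavy fermion metals undergo a metamagnetic transition. In CeRu$_2$Si$_2$ it is continuous and comes with a change of the Fermi surface [1,2], while in CeTiGe it is of first order [3]. Ōno [4] studied the $U$-infinite Anderson lattice at leading order in $1/N$. He obtained a kink in the magnetization, beyond which the large Fermi surface shrinks toward a small one.

Later work has not settled the nature of the transition. Hybridization mean-field theory [5] and Gutzwiller wave functions [6] give first-order transitions in the Kondo lattice. Dynamical mean-field and cluster calculations [7,8] favor a continuous Lifshitz transition. Bercx and Assaad [8] left open whether the Kondo lattice can produce a first-order transition without further ingredients, such as coupling to the lattice. All these treatments are approximate.

Here we establish a first-order transition in the Anderson lattice itself. The mechanism is segregation of light and heavy carriers. Freericks, Lieb and Ueltschi [9] proved segregation in the Falicov–Kimball model, and Ueltschi [10] extended it to the asymmetric Hubbard model. In those results both species are conserved and the heavy particles are close-packed. In our problem the heavy carriers form a partially filled band and mix with all the other atomic states. Quantum Pirogov–Sinai theory [11], which starts from gapped classical phases, does not apply either. We instead use a cutting argument that never requires the heavy phase to be solved.

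The model is defined on a $d$-dimensional hypercubic torus with $L$ sites:

$$
{\cal H}=-t\sum_{\langle xy\rangle,m}(c^\dagger_{xm}c_{ym}+{\rm h.c.})+\sum_x h_x, \tag{1}
$$

$$
h=\sum_{m=-J}^{J}\Big[(\epsilon_c-\mu-mH)c_m^\dagger c_m+(\epsilon_f-\mu-mH)f_m^\dagger f_m+V(c_m^\dagger f_m+{\rm h.c.})\Big].
$$

Here $N=2J+1\ge2$, $V\neq0$ and $t>0$. The operator $f_m=|0\rangle\langle m|$ acts on an $f$ shell that holds at most one electron. Each flavor $m$ has a full conduction band, and the two $g$-factors are equal. We write $n$ and $M$ for the electron number and magnetization per site.

Define $E_0>0$ and $r$ by

$$
E_0(E_0+\epsilon_c-\epsilon_f)=NV^2,\qquad r=\frac{V^2}{E_0^2+NV^2}<\frac1N. \tag{2}
$$

As in the usual strong-coupling picture [12], a few atomic states dominate:

- $|D\rangle$ has all $c$ orbitals filled and an $f$-electron with $m=J$. Its moment is $J$.
- $|P\rangle$ is $|D\rangle$ with the $c$-electron $m=-J$ removed. Its moment is $2J$.
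- $|S\rangle$ is the Kondo singlet, the lowest state with one electron of each flavor. Its moment is $0$.

These are the only atomic ground states at $2JH=E_0$, $\mu=\epsilon_c+JH$. To see this, measure energies from $|D\rangle$. Removing $c_m$ costs $(J+m)H$, replacing $f_J$ by $f_m$ costs $(J-m)H$, and emptying the $f$ shell costs $NV^2/E_0$.

A sector with a doubly occupied flavor contains a single configuration. Its energy is positive except for $D$ and $P$. In a sector with $j$ singly occupied flavors, $h$ is a non-negative constant plus a matrix in which one diagonal entry $NV^2/E_0$ is coupled by $\pm V$ to $j$ entries $E_0$. This matrix is positive definite for $j<N$. For $j=N$ the constant vanishes and there is one zero mode, $S$.

The singlet has $f$ occupancy $n_f=Nr$, and $c_J^\dagger|S\rangle=\sqrt r\,|D\rangle$. In a background of $D$'s, therefore, $P$ is a light hole with hopping $t$ and $S$ is a heavy hole with hopping $rt$. The mass enhancement is $1/r=N/n_f$. We parametrize $\mu$ and $H$ by the energies of the two holes:

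$$
\mu-\epsilon_c-JH=t(2d-\nu),\qquad \mu-\epsilon_c+JH-E_0=rt(2d-\nu_h). \tag{3}
$$

Let $\omega_k=2\sum_{j}(1-\cos k_j)$ and $Q=(\pi,\dots,\pi)$. The density and pressure of free fermions are

$$
\rho(\nu)=\frac1L\sum_k\theta(\nu-\omega_k),\qquad p(\nu)=\frac1L\sum_k(\nu-\omega_k)_+ .
$$

Fix $0<\delta<1$. Using the limits $L\to\infty$ of these functions, define $\nu_*$ by $\rho(\nu_*)=\delta$. Choose $\mu$ and $H_*$ so that $\nu_h=\nu_*$ and $p(\nu)=rp(\nu_*)$ at $H=H_*$. We keep this $\mu$ and vary $H$ in the window

$$
J|H-H_*|\le\tfrac12 rt\min(\nu_*,4d-\nu_*). \tag{4}
$$

Throughout the window $\nu_*/2\le\nu_h<4d$, $p(\nu)$ is of order $r$, and $\nu$ is of order $r^{2/(d+2)}$.

**Theorem.** *For every $d\ge1$ and $0<\delta<1$ there is $r_0>0$ with the following property. Let $r<r_0$, and let $t<t_0$, where $t_0>0$ may also depend on the atomic parameters. On every sufficiently large torus whose side is a multiple of a fixed integer $R$, there is a field $H_{\rm M}=H_*+o(rt/J)$ such that the following holds in the window (4).*

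*(i) For $H<H_{\rm M}$, every ground state has $n=N+1-\rho(\nu_h)+o(1)$, $M=J[1-\rho(\nu_h)+o(1)]$, and*

$$
\frac1L\sum_k\Big|\langle c_{kJ}c^\dagger_{kJ}\rangle-r\,\theta(\nu_h-\omega_{k+Q})\Big|=o(r). \tag{5}
$$

*(ii) For $H>H_{\rm M}$, every ground state is exactly a free Fermi sea. Each site has an $f$-electron with $m=J$. All conduction bands are full except $m=-J$, in which holes fill the region $\omega_{k+Q}<\nu$. Thus $n=N+1-\rho(\nu)$ and $M=J[1+\rho(\nu)]$.*

*In the limit $L\to\infty$, at fixed $N$ and $t>0$, the magnetization is discontinuous at $H_{\rm M}$, with jump $\Delta M=J[\delta+o(1)]$.*

Here $o(1)$ tends to zero as $r\to0$, uniformly in $t<t_0$ and in large $L$. The condition $r<r_0$ holds for all atomic parameters when $N\ge 1/r_0$. It also holds for any $N\ge2$ when $n_f$ is small.

In the proof, $c$ and $C$ are positive constants that depend only on $d$ and $\delta$. Terms $O(t)$ and $O(t^2)$ may depend on the atomic parameters, and are made negligible by the choice of $t_0$.

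We first separate the two kinds of holes. All energies are measured from that of $|D\rangle$ on each site. Call an atomic state other than $S,P,D$ *excited*, and let $n^*_x$ project on these states. Their energy $h_x^*$ satisfies $h_x^*\ge g\,n_x^*$, with $g>0$ independent of $t$.

Put $a_x=(-1)^x|D\rangle\langle P|_x$ and $s_x=(-1)^x|D\rangle\langle S|_x$. Let $\hat\omega$ be the matrix with Fourier transform $\omega_k$. Then, exactly,

$$
{\cal H}=t\sum_{xy}(\hat\omega-\nu)_{xy}a_x^\dagger a_y+rt\sum_{xy}(\hat\omega-\nu_h)_{xy}s_x^\dagger s_y+\sum_xh_x^*+\sum_bw_b. \tag{6}
$$

The operator $w_b$ is the hopping on the bond $b=\langle xy\rangle$, minus its compression to states with both ends unexcited.

Call a site *blocked* if it is not in $P$ or $D$. Let $\beta_b$ project on states in which $b$ has a blocked end. Hopping cannot create a blocked site on a bond that has none, so $w_b=\beta_bw_b\beta_b$. The Schwarz inequality then gives

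$$
\pm w_b\le\frac{g}{20d}(n_x^*+n_y^*)+O(t^2)\,\beta_b. \tag{7}
$$

The subspace ${\cal L}$ with no blocked site is invariant. On it ${\cal H}$ is a free Hamiltonian, whose ground states are the Fermi seas of (ii). Let $e_0$ be the exact ground-state energy per site. Using the Fermi seas of $a$ and of $s$ as trial states, we get

$$
e_0\le-tp(\nu),\qquad e_0\le-rtp(\nu_h). \tag{8}
$$

We now coarse-grain the pattern of blocked sites. Set

$$
q=2\lceil(\ln r)^2\rceil,\quad \ell=q^{d+1},\quad R=q\ell,\quad \sigma=rt\ell^d,\quad \phi=\frac{p(\nu_*/2)}{10d}.
$$

Tile the torus by cubic *cells* of side $\ell$, and group them into cubic *blocks* of side $R$. Distances between blocks are measured in the maximum norm, in units of $R$. Cells or blocks that touch, even at a corner, are neighbors. We use the following terms.

- A cell is *dense* if at least $\phi\ell^d$ of its sites are blocked. It is *open* if neither it nor any neighboring cell contains a blocked site. Otherwise it is a *wall*.
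- A block is *regular* if all its cells are dense, and *pure* if all its cells are open.
- The irregular blocks split into *clusters* $\Gamma$, linked by steps of length at most 2. The set $U_\Gamma$ consists of $\Gamma$ and its neighbors. These sets are connected and mutually disjoint, and the blocks of $U_\Gamma\setminus\Gamma$ are regular.

A *region* $U$ is a union of blocks. We write $|U|$ for its number of sites, $\partial U$ for the set of its blocks that have a neighbor outside, and $W(U)$ for its number of impure blocks. The symbol $\#$ counts blocks. Quantities that depend on the pattern are commuting operators.

For a region $U$, define

$$
H'(U)=t\Big[\sum_{\langle xy\rangle\subset U}(a_x-a_y)^\dagger(a_x-a_y)-\nu\sum_{x\in U}a_x^\dagger a_x\Big]
+rt\sum_{{\rm cells}\subset U}\ \sum_{x,y\in{\rm cell}}(\hat\omega-\nu_h)_{xy}s_x^\dagger s_y .
$$

Each term conserves the number of blocked sites in every cell, and hence all the labels above.

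Let $v_b$ be $w_b+(g/8d)(n_x^*+n_y^*)$, plus the heavy hopping on $b$ if $b$ joins two cells. Put $u_x=h_x^*-(g/4)n_x^*$. Then

$$
{\cal H}=H'({\rm torus})+\sum_bv_b+\sum_xu_x,\qquad u_x\ge\tfrac34 g\,n_x^*,\qquad v_b\ge-\epsilon_b\beta_b. \tag{9}
$$

Here $\epsilon_b=O(t^2)$ inside a cell and $\epsilon_b=rt+O(t^2)$ between cells. The sum of $\epsilon_b$ over the bonds touching one block is at most $C\sigma/q+O(t^2)=o(\sigma)$. We shall see that a wall costs an energy of order $\sigma$, which is much larger.

For a fixed pattern, the $a_x$ on unblocked sites are canonical fermions. The first part of $H'(U)$ is $t$ times the second quantization of

$$
{\cal E}(\psi)=\sum_{\langle xy\rangle\subset U}|\psi_x-\psi_y|^2-\nu\sum_{x\in U}|\psi_x|^2,
$$

where $\psi$ vanishes on blocked sites. The first lemma shows that light holes can be removed from a regular boundary at negligible cost.

**Lemma 1.** *Suppose that all blocks of $\partial U$ are regular. There is a function $0\le\chi\le1$ on $U$, depending only on $U$, which vanishes at sites adjacent to the complement and equals 1 outside $\partial U$. Replacing $a_x$ by $\chi_xa_x$ raises $H'(U)$ by at most $o(\sigma)\,\#\partial U$.*

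*Proof.* A function that vanishes on a fraction $\phi$ of a cell has squared gradient at least $c/\ell^2$ times its squared norm there, by the Poincaré inequality. Since $\nu\ell^2=o(1)$, we have ${\cal E}(\psi)\ge c\ell^{-2}\|\psi\|^2$ for $\psi$ supported in $\partial U$.

Let $j(x)+1$ be the maximum-norm distance from the site $x$ to the complement. Put $\vartheta_x=(\pi/2)e^{-\alpha j(x)}$ on $\partial U$, and $\vartheta_x=0$ elsewhere. Set $\chi=\cos\vartheta$ and $\bar\chi=\sin\vartheta$. The IMS localization formula [13] gives

$$
{\cal E}(\chi\psi)+{\cal E}(\bar\chi\psi)\le{\cal E}(\psi)+\frac12\sum_{\langle xy\rangle\subset U}(\vartheta_x-\vartheta_y)^2(|\psi_x|^2+|\psi_y|^2).
$$

Bonds inside $\partial U$ contribute at most $C\alpha^2\|\bar\chi\psi\|^2$ to the last sum. This is absorbed by ${\cal E}(\bar\chi\psi)$ if $\alpha\ell$ is a sufficiently small constant.

The remaining nonzero terms come from the inner edge of $\partial U$, where $\vartheta\le Ce^{-cq}$. By the Pauli principle, their second quantization costs at most $Cte^{-cq}R^d\,\#\partial U$. This is $o(\sigma)\,\#\partial U$, because $q\ge(\ln r)^2$. ∎

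**Lemma 2.** *There is a constant $\kappa>0$, depending only on $d$ and $\delta$, such that on the subspace where $\Gamma$ is a cluster*

$$
Q_\Gamma\equiv H'(U_\Gamma)-e_0|U_\Gamma|-\kappa\sigma W(U_\Gamma)\ge0. \tag{10}
$$

*Proof.* We first refine the Berezin–Li–Yau bound [14]. Let $\Lambda$ be a set of unblocked sites. Let $Y\subset\Lambda$ consist of sites within maximum-norm distance $2\ell$ of a blocked site. We claim that every one-body density matrix $0\le\gamma\le1_\Lambda$ obeys

$$
{\rm Tr}(\hat\omega-\nu)\gamma\ge-p(\nu)\big(|\Lambda\setminus Y|+2\eta|Y|\big),\qquad \eta^2=C\nu\ell^{d+1}. \tag{11}
$$

It suffices to treat projections $\gamma$. Let $G_\pm\ge0$ be the positive and negative parts of $\hat\omega-\nu$, and abbreviate $p=p(\nu)$. The left side of (11) equals

$$
-p|\Lambda|+{\rm Tr}\,G_+\gamma+{\rm Tr}\,G_-(1_\Lambda-\gamma).
$$

Apply the Hilbert–Schmidt triangle inequality to $G_-^{1/2}1_Y=G_-^{1/2}(1_\Lambda-\gamma)1_Y+G_-^{1/2}\gamma1_Y$. Since $G_-\le\nu$, this gives

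$$
\sqrt{p|Y|}\le\sqrt{{\rm Tr}\,G_-(1_\Lambda-\gamma)}+\sqrt{\nu\,{\rm Tr}\,\gamma1_Y}.
$$

It follows that

$$
{\rm Tr}\,G_-(1_\Lambda-\gamma)\ge(1-\eta)p|Y|-\frac\nu\eta\,{\rm Tr}\,\gamma1_Y. \tag{12}
$$

Split each orbital of $\gamma$ into its Fourier components above and below $\omega_k=2\nu$. The high components have total squared gradient at most $2\,{\rm Tr}\,G_+\gamma$. By Bessel's inequality, the low components together contribute at most $2\nu\rho(2\nu)$ on each bond. This is at most $Cp$, since $p\ge\frac\nu2\rho(\nu/2)$ and $\rho(2\nu)\le C\rho(\nu/2)$.

Join each site of $Y$ to a blocked site, where every orbital vanishes, by a path of length at most $2d\ell$. No bond is used more than $C\ell^d$ times. The Schwarz inequality along these paths gives

$$
{\rm Tr}\,\gamma1_Y\le C\ell^{d+1}\big({\rm Tr}\,G_+\gamma+p|Y|\big).
$$

Inserting this in (12) proves (11), since $\eta\le1$.

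Now apply Lemma 1 to $U_\Gamma$. Then apply (11), taking for $\Lambda$ the unblocked sites of $U_\Gamma$ and for $Y$ those outside open cells. Both $\#\partial U_\Gamma$ and $|Y|/R^d$ are at most $W(U_\Gamma)$. Also $\eta\,tpR^d=o(\sigma)$, because $\eta$ is a positive power of $r$ up to logarithms. Hence the light energy is at least $-tp(\nu)\ell^d$ per open cell, minus $o(\sigma)W(U_\Gamma)$.

For the heavy holes, the matrix $\langle s_y^\dagger s_x\rangle$ lies between 0 and 1, since $\{s_x,s_y^\dagger\}$ vanishes for $x\ne y$ and is a projection for $x=y$. Their energy in any cell is therefore at least $-rt\,{\rm Tr}[(\nu_h-\hat\omega)_+1_{\rm cell}]=-\sigma p(\nu_h)$. It vanishes in an open cell. In a wall, which contains fewer than $\phi\ell^d$ heavy holes, it is at least $-4d\phi\sigma$.

By (8), dense and open cells thus contribute at least $e_0\ell^d$ each. A wall contributes at least $e_0\ell^d+\frac12p(\nu_*/2)\sigma$.

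It remains to count walls. An impure block $B\subset U_\Gamma$ contains a cell that is not open. Within distance 1 of $B$, a block of $\Gamma$ contains a cell that is not dense. Walk from the latter cell toward the former, staying within distance 1 of $B$. The first cell that is not open is a wall, because a neighbor of an open cell cannot be dense. Its block belongs to $\Gamma$. So there are at least $3^{-d}W(U_\Gamma)$ walls, and (10) follows for small $r$. ∎

Next we cut the clusters out of a ground state. Take a ground state orthogonal to ${\cal L}$, if there is one, and average it over block translations. Denote expectations in the resulting state by $\langle\cdot\rangle$.

For a region $\Omega$, let ${\cal H}_\Omega$ be (1) restricted to $\Omega$ with open boundaries, and put

$$
Z(\Omega)=\min{\rm spec}\,{\cal H}_\Omega-e_0|\Omega|.
$$

Then $Z$ vanishes for the empty set and for the torus. For disjoint regions,

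$$
Z(\Omega_1\cup\Omega_2)\le Z(\Omega_1)+Z(\Omega_2), \tag{13}
$$

because the hopping between them has zero expectation in a product of particle-number eigenstates.

**Lemma 3.** *Let $\Xi$ be a set of blocks with $\partial\Omega\subset\Xi\subset\Omega$. Select the clusters that have a block within distance 2 of $\Xi$. Let $\Omega'$ be the part of $\Omega$ covered by their sets $U_\Gamma$, and let $K=\Omega\setminus\Omega'$. There is $\varepsilon=o(\sigma)$, independent of $\Omega$ and $\Xi$, such that*

$$
\big\langle Z(K)+(\kappa\sigma-\varepsilon)W(\Omega')-\varepsilon\,\#(\Xi\cap K)\big\rangle\le0. \tag{14}
$$

*Moreover,*

$$
\#\partial\Omega'\le\#(\partial\Omega\cap\Omega')+W(\Omega'). \tag{15}
$$

*Proof.* A block of $\Omega'$ that neighbors $K$ lies in some $U_\Gamma\setminus\Gamma$. It is regular and hence impure. This proves (15).

For (14), substitute $H'(U_\Gamma)=e_0|U_\Gamma|+\kappa\sigma W(U_\Gamma)+Q_\Gamma$ in (9), for every cluster. Each term other than $Q_\Gamma$ belongs to one block, or to a bond between two blocks. Share each bond term equally between its two blocks, and share $Q_\Gamma$ equally among the blocks of $U_\Gamma$. This is a form of the mass-transport principle [15]. It gives a translation-covariant decomposition ${\cal H}=\sum_B{\cal H}^B$, so that

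$$
\Big\langle\sum_{B\subset\Omega}{\cal H}^B\Big\rangle=e_0|\Omega|. \tag{16}
$$

Let $A$ be the union of the selected clusters, and let $X$ be the set of blocks within distance 2 of $A\cup\Xi$. The blocks of $X\setminus A$ are regular, and they include $\partial K$.

For an unselected cluster, $U_\Gamma$ meets neither $\Xi$ nor $\Omega'$. Being connected, it lies entirely in $K$ or entirely outside $\Omega$. The sum in (16) therefore contains all of $H'(K)$. We drop the following non-negative terms: the shares of $Q_\Gamma$ for selected clusters, the light bond terms not inside $K$, and the $u_x$ on $\Omega'$.

Only the $v_b$ can change $A$. Whether $A$ takes a given value depends only on the blocks of the corresponding set $X$. Thus $v_b$ preserves $A$ when $b$ has no end in $X$. It also leaves invariant the complementary subspace, where $b$ has an end in $X$. On that subspace we use $v_b\ge-\epsilon_b\beta_b$, noting that $\beta_b=0$ if an end of $b$ lies in a pure block. We obtain

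$$
\sum_{B\subset\Omega}{\cal H}^B\ge{\cal R}+e_0|\Omega'|+[\kappa\sigma-o(\sigma)]W(\Omega')-o(\sigma)\,n_X, \tag{17}
$$

$$
{\cal R}=H'(K)+\sum_{x\in K}u_x+\sum_{b\subset K,\ b\cap X=\emptyset}v_b .
$$

Here $n_X$ counts the blocks of $K$ within distance 3 of $A\cup\Xi$. The right side of (17) preserves $A$.

Fix $A$, and take any state with this value of $A$. We convert it into a trial state for ${\cal H}_K$ in two steps. Each step couples individual sites to auxiliary systems by parity-preserving isometries.

*Step 1.* At every site of $K$ in or adjacent to $X$, reset the excited states to $S$. In the Heisenberg picture, a one-site operator $O$ becomes

$$
(1-n^*)O(1-n^*)+\langle S|O|S\rangle n^*.
$$

The pattern and the operators $a_x,s_x$ are unchanged. The term $u_x\ge\frac34gn_x^*$ disappears, and the on-site heavy energy rises by $O(t)n_x^*$.

The change in an adjacent $w_b$ has norm $O(t)$, and has no matrix element between states in which its reset ends are unexcited. As in (7), it is bounded by $(g/20d)n_x^*$ for each reset end, plus $O(t^2)$. The gain $u_x$ pays for all these changes except the $O(t^2)$ terms.

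Afterwards, every bond of $K$ that touches $X$ has two unexcited ends. On such a bond, $v_b$ reduces to the heavy hopping between cells and has expectation at most $\epsilon_b$.

*Step 2.* With $\chi$ from Lemma 1 for the region $K$, apply

$$
|P\rangle|0\rangle\mapsto\chi_x|P\rangle|0\rangle+\sqrt{1-\chi_x^2}\,|D\rangle|1\rangle
$$

at each site of $\partial K$, leaving the other states unchanged. This replaces $a_x^\dagger a_y$ by $\chi_x\chi_ya_x^\dagger a_y$. It does not affect the $s$ terms, or the bonds with no end in $X$, and it creates no excited states. By Lemma 1 it costs at most $o(\sigma)\,\#\partial K$.

The sites of $K$ adjacent to the complement now contain neither $P$ nor excited states. In this state ${\cal H}_K$ has the same expectation as $H'(K)+\sum_{x\in K}u_x+\sum_{b\subset K}v_b$. We conclude that

$$
{\cal R}\ge Z(K)+e_0|K|-o(\sigma)\,n_X. \tag{18}
$$

Finally, walk from a block counted by $n_X$ toward $A\cup\Xi$. Within three steps one meets either a block of $\Xi\cap K$ or a block of $\Omega'$ that neighbors $K$. Hence $n_X\le C[\#(\Xi\cap K)+W(\Omega')]$. Combining this with (16)–(18) proves (14). ∎

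The next lemma excludes all states intermediate between the two phases. Its induction on the size of a region follows an idea of Zahradník [16].

**Lemma 4.** *In every ground state orthogonal to ${\cal L}$, the expected fraction of irregular blocks is $o(1)$.*

*Proof.* First, a given block lies outside all the $U_\Gamma$ with positive probability. Otherwise, by translation invariance, the $U_\Gamma$ would cover the torus with probability one. Equations (9) and (10) would then give

$$
\langle{\cal H}\rangle\ge e_0L+[\kappa\sigma-o(\sigma)]\langle W({\rm torus})\rangle.
$$

All blocks would be pure, and the state would lie in ${\cal L}$.

Now put $z(\Omega)=Z(\Omega)-\varepsilon\,\#\partial\Omega$, and take $\Xi=\partial\Omega$ in Lemma 3. For small $r$ we have $\kappa\sigma\ge3\varepsilon$. Equations (13) and (14) give

$$
Z(\Omega)\le\big\langle Z(\Omega')-\varepsilon W(\Omega')+\varepsilon\,\#(\partial\Omega\cap K)\big\rangle.
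$$

By (15), this implies $z(\Omega)\le\langle z(\Omega')\rangle$.

For nonempty $\Omega$, the first paragraph shows that $\Omega'$ is a proper subset of $\Omega$ with positive probability. If $z\le0$ on all proper subsets, then $z(\Omega)\le{\rm Prob}(\Omega'=\Omega)\,z(\Omega)$, and so $z(\Omega)\le0$. By induction from the empty set,

$$
Z(\Omega)\le\varepsilon\,\#\partial\Omega\qquad\text{for every region }\Omega. \tag{19}
$$

Apply Lemma 3 once more, with $\Omega$ the whole torus and $\Xi$ a single block $B$. From (13), (19) and (15),

$$
Z(K)\ge-Z(\Omega')\ge-\varepsilon W(\Omega').
$$

Equation (14) then yields

$$
\langle W(\Omega')\rangle\le\frac{\varepsilon}{\kappa\sigma-2\varepsilon}=o(1).
$$

If $B$ is irregular, then $\Omega'$ is nonempty. If in addition $W(\Omega')=0$, then $\Omega'$ has no boundary by (15). It is then the whole torus, with no blocked site, which has probability zero. Hence ${\rm Prob}(B\text{ irregular})\le\langle W(\Omega')\rangle=o(1)$. ∎

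We can now determine the magnetization at $T=0$ and **prove the theorem**. Consider a ground state orthogonal to ${\cal L}$. By Lemma 4, the expected fraction of open cells is $o(1)$.

Equation (11), applied to the whole torus, bounds the first term of (6) below by $-o(rt)L$. By (7), the last two terms together are at least $(g/2)\sum_xn_x^*-O(t^2)L$. With $n_k=\langle s_k^\dagger s_k\rangle\in[0,1]$ and $\theta_k=\theta(\nu_h-\omega_k)$, the second term has expectation

$$
-rtLp(\nu_h)+rt\sum_k|\omega_k-\nu_h|\,|n_k-\theta_k| .
$$

Comparison with the upper bound (8) gives

$$
e_0=-rt[p(\nu_h)+o(1)],\qquad \frac1L\sum_k|n_k-\theta_k|=o(1),\qquad \frac1L\sum_x\langle n_x^*\rangle=O(t). \tag{20}
$$

The same comparison shows that the light energy is at most $o(rt)L$. Thus $L^{-1}\sum_k\omega_k\langle a_k^\dagger a_k\rangle\le\nu+o(r)=o(1)$. Since each $\langle a_k^\dagger a_k\rangle\le1$, the density of $P$'s is $o(1)$.

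The densities of $S$ and $D$ are therefore $\rho(\nu_h)+o(1)$ and $1-\rho(\nu_h)+o(1)$. This gives the values of $n$ and $M$ in (i). The operator $c_{xJ}^\dagger-\sqrt r(-1)^xs_x$ annihilates $S$, $P$ and $D$. Parseval's identity and (20) then give (5), the additional error being $O(\sqrt t)$.

Since ${\cal L}$ is invariant, the ground space splits into a part in ${\cal L}$ and a part orthogonal to it. A ground state in ${\cal L}$ has $e_0=-tp(\nu)$, and by (8) requires $p(\nu)\ge rp(\nu_h)$. A ground state orthogonal to ${\cal L}$ requires $p(\nu)\le r[p(\nu_h)+o(1)]$, by (8) and (20).

Across the window (4), $\nu$ changes by at most $Cr$ and $\rho(\nu)=o(1)$. Hence $p(\nu)=r[p(\nu_*)+o(1)]$, while $\nu_h=\nu_*-J(H-H_*)/rt$. So only the second type of ground state occurs for $H<H_*-o(rt/J)$, and only the first for $H>H_*+o(rt/J)$.

The first type has $M\ge J$ and the second has $M<J$. Because $M$ is non-decreasing in $H$, there is exactly one switching field $H_{\rm M}$. This proves (i) and (ii).

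As $L\to\infty$, the energy per site converges to a concave function of $H$, and $M$ converges to minus its derivative wherever that derivative exists. Consequently $H_{\rm M}$ converges, and the limiting magnetization jumps by $J[\rho(\nu_h)+\rho(\nu)+o(1)]=J[\delta+o(1)]$. ∎

The electron density also jumps at $H_{\rm M}$. At a fixed density between the two values, the transition therefore takes place through coexistence of the two phases.

At finite temperature, the jump forces a divergent susceptibility. Let $s_0=\ln[(N+1)2^N]$ be the maximal entropy per site. The free energy per site is concave in $H$ and lies between $e_0-Ts_0$ and $e_0$. For every $w>0$ it follows that

$$
M(H_{\rm M}+w,T)-M(H_{\rm M}-w,T)\ge\Delta M-\frac{2Ts_0}{w}.
$$

Taking $w=4Ts_0/\Delta M$, we find

$$
\sup_H\frac{{\rm d}M}{{\rm d}H}\ge\frac{(\Delta M)^2}{16\,s_0T}, \tag{21}
$$

where a discontinuity counts as an infinite slope. This contrasts with the peak of ref. [4], which saturates as $T\to0$.

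We turn to the Fermi surface. Below $H_{\rm M}$, eq. (5) describes a hole sheet of flavor $J$, with a step of height $r$ and volume $\delta+o(1)$ at the transition. These holes lie in a band which, when full, gives $N+1$ electrons per site. The Fermi volume thus counts the $f$-electron and is large.

At $H_{\rm M}$ this sheet disappears abruptly. It is replaced by a pocket of flavor $-J$, with the bare mass, a step of height exactly 1, and volume $\rho(\nu)$ of order $r^{d/(d+2)}$. The conduction Fermi volume is then exactly $n-1$, which is the small volume. This is consistent with the Luttinger sum rule, which fixes the volume only modulo filled bands [17], because the polarized $f$ level is itself a filled band.

In conclusion, the $U$-infinite Anderson lattice has a first-order metamagnetic transition from a heavy metal with a large Fermi surface to a light metal with localized $f$-electrons. The result holds at finite $N$, in finite dimension and with short-range hopping, where refs. [4–8] relied on approximations.

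The theorem has limits. We have not computed $r_0$ or $t_0$, and the wide-band, $g_c=0$ parameters of ref. [4] are not covered. Equation (5) determines the low-field momentum distribution only to the stated accuracy, so it does not exclude instabilities of the heavy metal at much lower energies. The discontinuity of $M$ and the high-field ground state are exact whether or not such instabilities occur.
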